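\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\newtheorem{Problem}[Prop]{\bf Problem}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cX{{\mathcal X}}
\def\cR{{\mathcal R}}
\def\cQ{{\mathcal Q}}
\numberwithin{equation}{section}

\begin{document}

\title[Subgroups of hyperbolic groups and their asymptotic cones]{Assouad-Nagata dimension and asymptotic cones of subgroups of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
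We consider two questions about a finitely generated subgroup $N$ of a hyperbolic group, where $N$ carries its own word metric:
\begin{enumerate}
\item Must $N$ have finite Assouad-Nagata dimension?
\item Must $N$ embed quasi-isometrically in $L_1$, or at least in some Banach space of finite cotype?
\end{enumerate}
Both answers are negative. We construct a $C'(1/6)$ hyperbolic group with a finitely generated normal subgroup $N$ that contains every finite metric space, at every sufficiently large scale, with uniformly bounded distortion.

As a consequence, every asymptotic cone of $N$ contains a bi-Lipschitz copy of every separable metric space, although the asymptotic dimension of $N$ is at most two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Assouad-Nagata dimension, defined in \cite{Assouad} and developed in \cite{LS}, is the version of asymptotic dimension in which the size of a cover must depend linearly on the scale. One of its uses is that it controls asymptotic cones.

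\begin{Thm}[Dydak, Higes \cite{DH}]\label{DHThm}
The covering dimension of any asymptotic cone of a metric space $X$ is at most $\asdim_{AN} X$.
\end{Thm}

Asymptotic dimension can only decrease when one passes to a subgroup. For Assouad-Nagata dimension this is not clear, since the word metric of a subgroup can be much larger than the induced one. Brodskiy, Dydak, Levin and Mitra asked whether a finitely generated subgroup can have greater Assouad-Nagata dimension than the ambient group \cite[Questions 8.6 and 8.7]{BDLM}. Sledd \cite{Sledd2} showed that it can, and expressed the hope that further examples would be found in nature. His groups contain infinite locally finite subgroups, so they do not embed in hyperbolic groups. Neither do the wreath products of finite asymptotic dimension and infinite Assouad-Nagata dimension found in \cite{Nowak} and \cite{BDL}.

The subject of this paper is the case of a hyperbolic ambient group. A hyperbolic group embeds quasi-isometrically in a finite product of binary trees \cite{BDS}. Hence it has finite Assouad-Nagata dimension and it embeds in $L_1$. Its finitely generated subgroups inherit every restriction that is monotone under coarse embeddings, such as finite asymptotic dimension, a polynomially sublinear separation profile \cite{BST} and the scarcity of fat bigons \cite{HS}. On the other hand, since the work of Rips \cite{Rips} it is known that they can be enormously distorted, and Dani and Riley \cite{DR} have recently realized a wide range of distortion functions. Distortion alone does not determine the intrinsic geometry of a subgroup: many of the known highly distorted subgroups are free. We have not found the hyperbolic case of the question posed separately in print. As far as we know, no subgroup of a hyperbolic group was known to have infinite Assouad-Nagata dimension, to have an infinite-dimensional asymptotic cone, or not to embed in $L_1$.

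We show that all of this happens, in the strongest form. Theorem \ref{Main} associates to every finitely presented group $D$ a $C'(1/6)$ hyperbolic group $G$ and a finitely generated normal subgroup $N$. Every finite subset of $D$ appears in $N$ at all large scales, with distortion bounded independently of the subset. For a suitable $D$ we obtain a single subgroup $N$ in which all finite metric spaces appear in this way (Theorem \ref{Universal}). This answers the two questions of the abstract (Corollary \ref{Answers}).

Section \ref{Cones} explains how rescaled finite subsets give information about asymptotic cones. Section \ref{Central} builds a model group, far from hyperbolic, in which lengths can be bounded from below. Section \ref{Kernels} covers the model by a hyperbolic group using a version of the Rips construction. The usual estimates in a Rips kernel, for instance those of \cite{DR}, are exponential from above and from below with two different bases. This is too coarse for bi-Lipschitz questions. The point of our construction is that the two bases agree. A distinguished set of generators stretches the kernel by at most a factor $\lambda$, and it stretches the relevant words of the model by exactly $\lambda$.

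\section{Asymptotic cones and rescaled finite subsets}\label{Cones}

For $s>0$, the \emph{$s$-components} of a metric space are the classes of the equivalence relation generated by $d(x,y)<s$.

\begin{Def}
We write $\asdim X\le n$ if there is a function $\theta$ such that, for every $s>0$, the space $X$ is a union of $n+1$ sets whose $s$-components have diameter at most $\theta(s)$. We write $\asdim_{AN}X\le n$ if $\theta$ can be taken affine. For a finitely generated group with a word metric, $\asdim_{AN}$ is the \emph{Assouad-Nagata dimension}.
\end{Def}

Let $\omega$ be a non-principal ultrafilter on $\NN$, let $(o_i)$ be points of $X$ and let $(t_i)$ be positive numbers with $\lim_\omega t_i=\infty$. Consider the sequences $(x_i)$ with $\lim_\omega d(x_i,o_i)/t_i<\infty$, with the pseudometric $\lim_\omega d(x_i,x_i')/t_i$. The associated metric space is the \emph{asymptotic cone} $\Cone_\omega(X,(o_i),(t_i))$. It is complete.

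\begin{Def}
A metric space $(Y,\rho)$ is \emph{$C$-represented} in $(X,d)$ if for every finite $Y_0\subset Y$ and every sufficiently large real number $L$ there is a map $g:Y_0\to X$ such that
\[
L\rho(p,p')\le d(g(p),g(p'))\le CL\rho(p,p')\qquad\text{for all }p,p'\in Y_0 .
\]
\end{Def}

The next two statements follow the passage from dilated cubes to cubes in asymptotic cones given by Higes \cite[Proposition 2.6 and Corollary 2.7]{Higes}.

\begin{Prop}\label{ToCones}
If a separable metric space $Y$ is $C$-represented in a finitely generated group $H$, then $Y$ embeds with distortion at most $C$ in every asymptotic cone of $H$.
\end{Prop}

\begin{proof}
Let $p_1,p_2,\dots$ be dense in $Y$, and let $L_m$ be such that the definition applies to $\{p_1,\dots,p_m\}$ for all $L\ge L_m$. Fix $\omega$, $(o_i)$ and $(t_i)$. Let $m(i)$ be the largest $m\le i$ with $L_m\le t_i$. This is defined for $\omega$-almost all $i$, and $\lim_\omega m(i)=\infty$.

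Take $g_i:\{p_1,\dots,p_{m(i)}\}\to H$ as in the definition, with $L=t_i$. After a left translation we may assume $g_i(p_1)=o_i$. Then $g(p_l)=(g_i(p_l))_i$ is a point of the cone, and the distance from $g(p_l)$ to $g(p_{l'})$ lies between $\rho(p_l,p_{l'})$ and $C\rho(p_l,p_{l'})$. By completeness $g$ extends to $Y$.
\end{proof}

\begin{Cor}\label{Consequences}
Suppose that, for some $C$, every finite metric space is $C$-represented in a finitely generated group $H$. Then:
\begin{enumerate}
\item Every separable metric space embeds with distortion at most $C$ in every asymptotic cone of $H$.
\item All asymptotic cones of $H$ are infinite-dimensional, and $\asdim_{AN}H=\infty$.
\item $H$ has no quasi-isometric embedding in a Banach space of finite cotype or in a CAT(0) space.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (1) is Proposition \ref{ToCones}. Applying it to $[0,1]^n$ for every $n$ and using Theorem \ref{DHThm} gives (2).

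Suppose that $H$ embeds quasi-isometrically in $X$. For a given finite metric space, the additive constant of the embedding is negligible when $L$ is large. So all finite metric spaces embed in $X$, after rescaling, with uniformly bounded distortion. In a Banach space of finite cotype this fails for the grids $\{0,\dots,m\}^n$ with the maximum metric \cite{MN}. In a CAT(0) space, the sum of the squares of the diagonals of a quadrilateral is at most the sum of the squares of its sides. By Enflo's argument \cite{Enflo}, the Hamming cube $\{0,1\}^n$ then needs distortion at least $\sqrt n$.
\end{proof}

\section{Small cancellation and central extensions}\label{Central}

This section has two aims. The first is a finitely presented group that contains all finite metric spaces. The second is the model group that will give lower bounds for distances in the Rips kernel. Both rest on the fact that relators of a small cancellation group stay long when they are made central. This was used by Olshanskii, Osin and Sapir \cite{OOS} and by Sledd \cite{Sledd2}.

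Let $\cR$ be a set of cyclically reduced words in a free group $F$ of any rank. A \emph{piece} is a word that occurs at two different places in the cyclic words $r^{\pm1}$, $r\in\cR$. We say that $\cR$ satisfies $C'(\mu)$ if every piece occurring in $r^{\pm1}$ has length less than $\mu|r|$. With this convention no relator is a proper power, and no relator is conjugate to another one or to its inverse.

\begin{Lem}\label{Count}
Let $\cR$ satisfy $C'(1/8)$ and let $R$ be its normal closure in $F$.
\begin{enumerate}
\item $R/[F,R]$ is free abelian with basis $\cR$.
\item Every $w\in R$ is a product of conjugates of $r_1^{\pm1},\dots,r_m^{\pm1}$, with $r_i\in\cR$ and $\sum|r_i|\le4|w|$.
\end{enumerate}
\end{Lem}

\begin{proof}
The presentation is aspherical, so the relation module $R/[R,R]$ is free on $\cR$. Taking coinvariants gives (1); see \cite[Chapter V]{LyS} and \cite[\S31]{OlBook}.

By Greendlinger's lemma \cite[\S V.4]{LyS}, a nontrivial reduced word of $R$ contains more than $5/8$ of a cyclic permutation of some $r^{\pm1}$. Replacing this subword by the inverse of its complement multiplies $w$ by a conjugate of $r^{\mp1}$ and shortens it by more than $|r|/4$. Part (2) follows by induction on $|w|$.
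\end{proof}

We need the following form of Higman's embedding theorem.

\begin{Thm}[Olshanskii \cite{Ol97}]\label{Higman}
Every finitely generated recursively presented group $H$ is a subgroup of a finitely presented group $D$ such that the inclusion is bi-Lipschitz for the word metrics.
\end{Thm}

The group in the next proof contains a direct sum whose summands are placed at increasing scales, like the groups of \cite[\S4]{Higes} and \cite{Sledd2}.

\begin{Prop}\label{UniversalD}
There are a finitely presented group $D$ and a constant $C_0$ such that every finite metric space embeds in $D$, after rescaling, with distortion at most $C_0$.
\end{Prop}

\begin{proof}
In $F=F(a_1,\dots,a_{17})$ put $r_j=a_1^ja_2^j\cdots a_{17}^j$ for $j\ge1$. A subword of the cyclic word $r_j$ of length greater than $2j$ contains some $a_{l-1}a_l^ja_{l+1}$, with indices modulo $17$, and this word occurs at only one place. So the $r_j$ satisfy $C'(1/8)$. Let $R$ be their normal closure.

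By Lemma \ref{Count}(1) there is a conjugation invariant homomorphism $c:R\to\bigoplus_{m\ge1}\ZZ^m$ defined as follows. The $3^m$ relators $r_j$ with $3^m\le j<2\cdot3^m$ go, in lexicographic order, to the vectors of $\{-1,0,1\}^m\subset\ZZ^m$. All other relators go to $0$. Let $H=F/\ker c$. It is presented by the commutators $[a_l,r_j]$ together with the products of the $r_j^{\pm1}$ that $c$ kills. Thus $H$ is recursively presented, and it contains $\bigoplus\ZZ^m=R/\ker c$.

An element $x\in\ZZ^m$ is a sum of $\|x\|_\infty$ vectors of $\{-1,0,1\}^m$. Hence $|x|_H\le34\cdot3^m\|x\|_\infty$. Conversely, let the word $w$ represent $x$, and decompose $w$ as in Lemma \ref{Count}(2). At least $\|x\|_\infty$ of the relators that appear have $3^m\le j<2\cdot3^m$, so $4|w|\ge17\cdot3^m\|x\|_\infty$. Therefore $(\ZZ^m,\|\cdot\|_\infty)$ embeds in $H$, after rescaling, with distortion at most $8$.

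Let $Y=\{p_1,\dots,p_m\}$ have metric $\rho$. For large $t$, the metric $\rho'=\lceil t\rho\rceil$ satisfies $t\rho\le\rho'\le2t\rho$. The map $p\mapsto(\rho'(p,p_i))_i$ embeds $(Y,\rho')$ isometrically in $(\ZZ^m,\|\cdot\|_\infty)$. Theorem \ref{Higman} finishes the proof.
\end{proof}

We now build the model group. From here until the end of the proof of Theorem \ref{Main}, $D$ is an arbitrary finitely presented group and $S$ is a finite generating set with $1\in S=S^{-1}$. We use the right invariant word metric
\[
\rho(d,d')=|d'd^{-1}|_S ,
\]
which is isometric to the left invariant one by inversion. Let $\langle z\rangle$ be infinite cyclic, let $\Delta=D\times\langle z\rangle$, and let $\Lambda=\ZZ\Delta$ be the group ring.

Let $\varphi$ be the automorphism of $F(u,v)$ given by $\varphi(u)=uv$, $\varphi(v)=u$. Put
\[
\gamma=\tfrac{1+\sqrt5}{2},\qquad\lambda=\gamma^8=46.97\ldots
\]
The homomorphism $F(u,v)\to\RR$ with $u\mapsto\gamma$, $v\mapsto1$ is multiplied by $\gamma$ under $\varphi$, so it sends $\varphi^{8j}(u)$ to $\gamma\lambda^j$. Hence the elements $\varphi^{8j}(u)$, $j\in\ZZ$, are distinct and nontrivial, and their lengths $\ell_j$ satisfy
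\begin{equation}\label{ell}
\ell_j\ge\lambda^j .
\end{equation}

Consider the free product
\[
P=F(u_1,v_1)*\dots*F(u_{17},v_{17})*F(e_\sigma:\sigma\in S)*D .
\]
It is generated by the finite set $\Omega$ formed by the $u_l$, $v_l$, $e_\sigma$ and the elements of $S$. The group $\Delta$ acts on $P$ on the right by automorphisms $w\mapsto w^x$:
\begin{itemize}
\item $z$ acts as $\varphi^8$ on each $F(u_l,v_l)$ and fixes the other factors;
\item $d\in D$ sends each $e_\sigma$ to $de_\sigma d^{-1}$ and fixes the other factors.
\end{itemize}
Since the factor $D$ is fixed, $(e_\sigma^d)^{d'}=dd'e_\sigma(dd')^{-1}$, as a right action requires. For $\sigma\in S$ put
\[
r_\sigma=u_1e_\sigma u_2e_\sigma\cdots u_{17}e_\sigma ,
\]
and let $R$ be the normal closure in $P$ of all the $r_\sigma^x$, with $\sigma\in S$ and $x\in\Delta$.

\begin{Lem}\label{Cocycle}
There is a homomorphism $c:R\to(\Lambda,+)$ with the following properties.
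\begin{enumerate}
\item $c(r_\sigma)=\sigma-1$.
\item $c(hwh^{-1})=c(w)$ and $c(w^x)=c(w)x$ for $w\in R$, $h\in P$, $x\in\Delta$.
\item If $c(w)=k(d'-d)z^K$ with $k,K\in\NN$ and $d,d'\in D$, then
\[|w|_\Omega\ge k\lambda^K\rho(d,d').\]
\end{enumerate}
\end{Lem}

\begin{proof}
The kernel $P_0$ of the retraction $P\to D$ is free on the elements $t[h]=hth^{-1}$, where $h\in D$ and $t$ is one of the letters $u_l,v_l,e_\sigma$. The length of $w\in P_0$ in this basis is at most $|w|_\Omega$. The subgroup $R$ is the normal closure in $P_0$ of the words
\begin{equation}\label{relators}
h\,r_\sigma^{x}\,h^{-1}=\prod_{l=1}^{17}\varphi^{8j}(u_l)[h]\cdot e_\sigma[hd],\qquad h\in D,\quad\sigma\in S,\quad x=z^jd\in\Delta .
\end{equation}
They are cyclically reduced and have length $17(\ell_j+1)$.

Suppose that a subword of a cyclic permutation of \eqref{relators}, or of its inverse, contains two $e$-letters. Then it contains
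\[
\bigl(e_\sigma[hd]\cdot\varphi^{8j}(u_l)[h]\cdot e_\sigma[hd]\bigr)^{\pm1}.
\]
This word determines the sign, $\sigma$, $h$, $d$, $j$ and $l$, so it occurs at only one place. Hence a piece contains at most one $e$-letter and has length at most $2\ell_j+1$. So the words \eqref{relators} satisfy $C'(1/8)$.

By Lemma \ref{Count}(1), there is a unique homomorphism $c:R\to\Lambda$ that is invariant under conjugation by $P_0$ and satisfies $c(hr_\sigma^xh^{-1})=(\sigma-1)x$. Conjugation by an element of $D$ permutes the words \eqref{relators} and preserves these values. The automorphism $x'\in\Delta$ sends $hr_\sigma^xh^{-1}$ to $hr_\sigma^{xx'}h^{-1}$. This proves (1) and (2).

For (3), define an additive map $\psi:\Lambda\to\ZZ$ by $\psi(z^Kg)=\rho(d,g)$ and $\psi(z^jg)=0$, for $g\in D$ and $j\ne K$. On a relator \eqref{relators}, $\psi\circ c$ vanishes if $j\ne K$. If $j=K$ it has absolute value at most $1$, because $\rho(g,\sigma g)\le1$. Now $\psi(c(w))=k\rho(d,d')$. So in the decomposition of $w$ given by Lemma \ref{Count}(2), at least $k\rho(d,d')$ relators have $j=K$. By \eqref{ell}, $4|w|_\Omega\ge17\lambda^Kk\rho(d,d')$.
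\end{proof}

Let $\Gamma$ be the group of upper triangular $3\times3$ matrices over $\Lambda$ whose first diagonal entry is $1$ and whose other diagonal entries lie in $\Delta$. The last diagonal entry is a homomorphism $\chi:\Gamma\to\Delta$. For $\eta\in\Lambda$ and $d\in D$ put
\[
E(\eta)=\begin{pmatrix}1&0&\eta\\0&1&0\\0&0&1\end{pmatrix},\quad
\hat b=\begin{pmatrix}1&1&0\\0&1&0\\0&0&1\end{pmatrix},\quad
\hat d=\begin{pmatrix}1&0&0\\0&1&d-1\\0&0&d\end{pmatrix},
\]
\[
\hat y=\diag(1,1,z),\qquad\hat f=\diag(1,z,z).
\]
Matrix multiplication shows that $d\mapsto\hat d$ is a homomorphism, and that
\begin{gather}
g^{-1}E(\eta)g=E(\eta\chi(g))\qquad\text{for all }g\in\Gamma,\label{conjE}\\
\hat b\hat y=\hat y\hat b,\qquad\hat f\hat y=\hat y\hat f,\qquad\hat f\hat d=\hat d\hat f,\qquad\hat d^{-1}\hat b\hat d=\hat b\,E(d-1).\label{commute}
\end{gather}

Form the semidirect product $P\rtimes\Gamma$ in which $g^{-1}wg=w^{\chi(g)}$. The matrices $E(\eta)$ commute with $P$. By Lemma \ref{Cocycle}(2) and \eqref{conjE}, the set
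\[
\Xi=\{w\,E(-c(w)):w\in R\}
\]
is a normal subgroup. The \emph{model group} is $M=(P\rtimes\Gamma)/\Xi$. By construction, for $w\in P$ and $\eta\in\Lambda$,
\begin{equation}\label{model}
w=E(\eta)\text{ in }M\iff w\in R\text{ and }c(w)=\eta .
\end{equation}

\section{Rips kernels and infinite Assouad-Nagata dimension}\label{Kernels}

We now construct a hyperbolic group that maps to $M$, and estimate distances in its Rips kernel. The quotient by the kernel will be the finitely presented group
\[
Q=F(b,f)\times\bigl(\langle y\rangle*D\bigr).
\]
We generate $Q$ by a finite set of letters $\cX$. It consists of $b$, the letters $s_\sigma$ for $\sigma\in S$, and the \emph{positive letters} $y$, $y_1$, $y_2$ and $f_\sigma$ for $\sigma\in S$. Their values in $Q$ are given by
\begin{equation}\label{letters}
s_\sigma=\sigma,\qquad y_1=by,\qquad y_2=f^2y^{-1},\qquad f_\sigma=\sigma f .
\end{equation}
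We write $f$ for the letter $f_1$. A \emph{positive word} is a product of positive letters, without inverses. Fix a finite presentation $Q=\langle\cX\mid\cQ\rangle$ whose relators are nonempty reduced words.

The formulas \eqref{letters}, applied to $\hat b,\hat f,\hat y,\hat\sigma$, assign a matrix $\hat x\in\Gamma$ to each $x\in\cX$, and hence to each word in $\cX^{\pm1}$. Two facts about these matrices will be used.
\begin{itemize}
\item If $x$ is a positive letter, then $\chi(\hat x)=z\sigma$ for some $\sigma\in S$.
\item If $q\in\cQ$, then $\hat q\in E(c(R))$.
\end{itemize}
The first is immediate. For the second, note that $E(c(R))$ is normal in $\Gamma$ and contains every $E(\sigma-1)$. So by \eqref{commute} our matrices define a homomorphism $Q\to\Gamma/E(c(R))$.

Give the letters $u_l^{\pm1}$ weight $\gamma$ and all other letters of $\Omega^{\pm1}$ weight $1$. The weight $\wt$ of a word is the sum of the weights of its letters. We choose words in $\Omega^{\pm1}$, not necessarily reduced, as follows. They can always be lengthened by inserting $v_1v_1^{-1}$.
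\begin{itemize}
\item For $x\in\cX^{\pm1}$ and $t\in\Omega$, the word $V(x,t)$ has length at least $29$ and represents $t^{\chi(\hat x)}$. Moreover
\begin{equation}\label{stretch}
\wt V(x,t)\le\lambda\wt(t)\qquad\text{if $x$ is a positive letter.}
\end{equation}
\item For $q\in\cQ$, the word $V(q)$ has length at least $5|q|+13$ and represents some $w\in R$ with $E(c(w))=\hat q$.
\end{itemize}
Let us check that \eqref{stretch} can be achieved, where $\chi(\hat x)=z\sigma$. For $t=u_l$ or $t=v_l$ we take $\varphi^8(t)$, which has length $55$ or $34$ and weight exactly $\lambda\wt(t)$. For the remaining $t$, the element $t^{z\sigma}$ is $\sigma t\sigma^{-1}$ or $t$. We lengthen this word to $29$ letters, and its weight becomes $29<\lambda$.

Let $\cA=\Omega\times\{1,\dots,m\}$. The \emph{type} of $\alpha=(t,i)$ is $\bar\alpha=t$. The type of a word in $\cA^{\pm1}$ is obtained by replacing each letter by its type, and the weight of a word is the weight of its type. The next lemma adapts Wise's use of words with no repeated two-letter subword \cite{Wise98}.

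\begin{Lem}\label{Lift}
For large $m$ there are words in $\cA^{\pm1}$,
\[
W(x,\alpha)\ \text{ of type }V(x,\bar\alpha)\quad(x\in\cX^{\pm1},\ \alpha\in\cA),\qquad W(q)\ \text{ of type }V(q)\quad(q\in\cQ),
\]
with the following property. Ignoring exponents, consecutive letters are always distinct, and each unordered pair of elements of $\cA$ occurs as consecutive letters at most once in all these words together.
\end{Lem}

\begin{proof}
The total number of positions to be filled is at most $Bm$, where the integer $B$ does not depend on $m$. We fill them one at a time, from left to right in each word, and use no element of $\cA$ more than $2B$ times. At each position there are $m$ elements of the required type. At most $m/2$ of them have already been used $2B$ times. At most $4B+1$ of them are equal to the preceding letter or have already been adjacent to it. So a choice is available when $m\ge8B+3$.
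\end{proof}

Define
\[
G=\bigl\langle\,\cX\cup\cA\ \big|\ x^{-1}\alpha x=W(x,\alpha),\ \ q=W(q)\quad(x\in\cX^{\pm1},\ \alpha\in\cA,\ q\in\cQ)\,\bigr\rangle ,
\]
and let $N\le G$ be the subgroup generated by $\cA$.

\begin{Lem}\label{RipsLemma}
The presentation of $G$ satisfies $C'(1/6)$, so $G$ is torsion-free and hyperbolic. The subgroup $N$ is normal and $G/N\cong Q$. The assignments $x\mapsto\hat x$ and $\alpha\mapsto\bar\alpha$ define a homomorphism $\pi:G\to M$.
\end{Lem}

\begin{proof}
Every relator has the form $TW^{-1}$, where $T$ is $x^{-1}\alpha x$ or $q$, and $|W|\ge5|T|+13$. It is cyclically reduced. By Lemma \ref{Lift}, a piece cannot contain two consecutive letters of $W^{\pm1}$. So a piece has length at most $|T|+2$, and $6(|T|+2)<|T|+|W|$.

The relations of the first kind show that $N$ is normal, and killing $\cA$ leaves the presentation of $Q$. In $M$, the relations of the first kind hold by the definition of the semidirect product. Those of the second kind hold by \eqref{model}.
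\end{proof}

If $g,g'\in G$ have the same image in $Q$, let $\delta(g,g')$ be the least weight of a word in $\cA^{\pm1}$ that represents $g^{-1}g'$. This is a metric on each coset of $N$, and it is at least the word length $|g^{-1}g'|_\cA$. There is a constant $\kappa$ such that
\begin{align}
\delta(hg,hg')&=\delta(g,g')&&\text{for }h\in G,\label{left}\\
\delta(gx,g'x)&\le\kappa\,\delta(g,g')&&\text{for }x\in\cX^{\pm1},\label{any}\\
\delta(gx,g'x)&\le\lambda\,\delta(g,g')&&\text{for every positive letter }x.\label{positive}
\end{align}
Indeed, conjugation by $x$ replaces each letter $\alpha$ by $W(x,\alpha)$, and \eqref{positive} follows from \eqref{stretch}.

For $k\ge1$ consider the positive word
\[
U=y_1^k\,y_2^k
\]
of length $2k$. In $Q$ it equals $b^kf^{2k}$, so it commutes there with every $s_\sigma$. We bound the cost of this commutation in $G$.

\begin{Lem}\label{Crossing}
There is a constant $C_2$ such that $\delta(s_\sigma U,Us_\sigma)\le C_2k\lambda^{2k}$ for all $k\ge1$ and $\sigma\in S$.
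\end{Lem}

\begin{proof}
Write $s=s_\sigma$. In each of the following \emph{moves} the two sides are equal in $Q$:
\[
y_1\to by,\quad yy_1\to y_1y,\quad yy_2\to ff,\quad yf\to fy,\quad sf\to fs,\quad sb\to bs .
\]
Let $C_1$ bound the $\delta$-distance between the two sides, for all moves and all $\sigma$. Suppose that a move is applied inside a word, and that the part of the word to its right is positive of length $j$. By \eqref{left} and \eqref{positive}, the move changes the element by a distance at most $C_1\lambda^j$. So a sequence of such moves with distinct values $j<J$ costs at most $C_1\lambda^J$.

For $0\le i\le k$ put $U_i=y_1^iy^{k-i}y_2^k$, so that $U_k=U$. We make three estimates.

(a) $\delta(U_i,bU_{i-1})\le C_1\lambda^{2k}$ for $i\ge1$. To see this, replace the first letter of $U_i$ by $by$, and then move this $y$ to the right past the $i-1$ remaining letters $y_1$.

(b) $\delta(U_0,f^{2k})\le6C_1\lambda^{2k}$. In $y^iy_2^i$, replace the central $yy_2$ by $ff$, and move these two letters, one after the other, to the left end. This gives
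\[
\delta(y^iy_2^i,\ f^2y^{i-1}y_2^{i-1})\le3C_1\lambda^{2i}.
\]
Now use \eqref{left} and sum over $i=k,\dots,1$.

(c) $\delta(sf^{2k},f^{2k}s)\le C_1\lambda^{2k}$, by moving $s$ to the right.

By (a) and one move $sb\to bs$ we have $\delta(sU_i,bsU_{i-1})\le2C_1\lambda^{2k}$. Therefore
\[
\delta(sU,\ b^ksU_0)\le2kC_1\lambda^{2k}.
\]
By (b) and (c),
\[
\delta(b^ksU_0,\ b^kf^{2k}s)\le7C_1\lambda^{2k}.
\]
Finally, (a) and (b) give $\delta(b^kf^{2k},U)\le(k+6)C_1\lambda^{2k}$. So by \eqref{any},
\[
\delta(b^kf^{2k}s,\ Us)\le\kappa(k+6)C_1\lambda^{2k}.
\]
Adding the last three displays proves the lemma with $C_2=(9+7\kappa)C_1$.
\end{proof}

The factor $k$ in this bound is what matters. For large $k$ it will dominate every error caused by the relations of $D$, and the model group shows that it cannot be removed.

\begin{Thm}\label{Main}
For every finitely presented group $D$ there are a torsion-free hyperbolic group $G$ with a finite $C'(1/6)$ presentation, a finitely generated normal subgroup $N$ of $G$, and a constant $C$, such that $D$ is $C$-represented in $N$ with its own word metric. In particular, $D$ embeds with distortion at most $C$ in every asymptotic cone of $N$.
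\end{Thm}

\begin{proof}
We take the groups $G$ and $N$ of Lemma \ref{RipsLemma}. Let $Y\subset D$ be finite. Choose $p\ge1$ so that the ball $B_p=\{d:|d|_S\le p\}$ contains a $\rho$-geodesic between any two points of $Y$. Since $1\in S$, each $d\in B_p$ can be written as $\sigma_1\cdots\sigma_p$ with exactly $p$ factors from $S$. Fix one such expression and put
\[
s(d)=s_{\sigma_1}\cdots s_{\sigma_p},\qquad f(d)=f_{\sigma_1}\cdots f_{\sigma_p}.
\]
For $k\ge1$ define
\[
g_k(d)=s(d)^{-1}\,U\,f(d)\in G,\qquad K=2k+p,\qquad L_k=k\lambda^K .
\]
The image of $g_k(d)$ in $Q$ is $b^kf^K$. So, for fixed $k$, all the $g_k(d)$ lie in one coset of $N$.

\emph{Upper bound.} Let $d$ and $d'=\sigma d$ belong to $B_p$, with $\sigma\in S$. In $Q$ we have
\[
s(d')^{-1}=s(d)^{-1}s_\sigma^{-1},\qquad f(d')=s_\sigma f(d).
\]
There are finitely many such pairs of words, and they do not involve $k$. Let $C(p)$ bound the $\delta$-distances between the two sides. Consider the four elements
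\begin{align*}
g_k(d')={}&s(d')^{-1}\,U\,f(d'),\\
&s(d)^{-1}s_\sigma^{-1}\,U\,f(d'),\\
&s(d)^{-1}s_\sigma^{-1}\,Us_\sigma\,f(d),\\
&s(d)^{-1}s_\sigma^{-1}\,s_\sigma U\,f(d)=g_k(d).
\end{align*}
The first two are at distance at most $C(p)\lambda^K$, because $Uf(d')$ is a positive word of length $K$. The second and third are at distance at most $C(p)$, by \eqref{left}. The last two are at distance at most $C_2k\lambda^{2k}\cdot\lambda^p$, by Lemma \ref{Crossing} and because $f(d)$ is positive of length $p$.

For $k\ge2C(p)$ the sum of the three distances is at most $(C_2+1)L_k$. Summing along geodesics, we obtain for such $k$
\begin{equation}\label{upper}
|g_k(d)^{-1}g_k(d')|_\cA\le(C_2+1)L_k\,\rho(d,d')\qquad\text{for all }d,d'\in Y .
\end{equation}

\emph{Lower bound.} By \eqref{commute}, the matrices of the words $U$ and $f(d)$ are $\hat b^k\hat f^{2k}$ and $\hat d\hat f^p$. Using \eqref{commute} and \eqref{conjE},
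\[
\pi(g_k(d))=\hat d^{-1}\hat b^k\hat d\,\hat f^K=\hat b^kE\bigl(k(d-1)\bigr)\hat f^K=\hat b^k\hat f^KE\bigl(k(d-1)z^K\bigr).
\]
Hence, for any $d,d'\in Y$,
\[
\pi\bigl(g_k(d)^{-1}g_k(d')\bigr)=E\bigl(k(d'-d)z^K\bigr).
\]
Take any word in $\cA^{\pm1}$ that represents $g_k(d)^{-1}g_k(d')$. Its type represents an element $w\in P$ that equals this matrix in $M$. By \eqref{model}, $w\in R$ and $c(w)=k(d'-d)z^K$. Lemma \ref{Cocycle}(3) now gives
\begin{equation}\label{lower}
|g_k(d)^{-1}g_k(d')|_\cA\ge L_k\,\rho(d,d').
\end{equation}

\emph{All large scales.} We have $L_k\to\infty$ and $L_{k+1}\le2\lambda^2L_k$. So for every sufficiently large $L$ there is $k\ge2C(p)$ with $L\le L_k\le2\lambda^2L$. By \eqref{upper} and \eqref{lower}, the map
\[
Y\to N,\qquad d\mapsto g_k(1)^{-1}g_k(d)
\]
multiplies all distances by factors between $L$ and $CL$, where $C=2\lambda^2(C_2+1)$. This constant depends neither on $Y$ nor on $L$. The last assertion of the theorem follows from Proposition \ref{ToCones}.
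\end{proof}

\begin{Thm}\label{Universal}
There are a torsion-free hyperbolic group $G$ with a finite $C'(1/6)$ presentation, a finitely generated normal subgroup $N$ of $G$, and a constant $C$, such that every finite metric space is $C$-represented in $N$.
\end{Thm}

\begin{proof}
Apply Theorem \ref{Main} to the group $D$ of Proposition \ref{UniversalD}. Given a finite metric space, first embed it in $D$ with distortion at most $C_0$, and then map its image to $N$ at any sufficiently large scale.
\end{proof}

\begin{Cor}\label{Answers}
The groups of Theorem \ref{Universal} have the following properties.
\begin{enumerate}
\item $\asdim N\le\asdim_{AN}G\le2$, but $\asdim_{AN}N=\infty$.
\item Every asymptotic cone of $N$ contains a bi-Lipschitz copy of every separable metric space. In particular it is infinite-dimensional.
\item $N$ has no quasi-isometric embedding in a Banach space of finite cotype, such as $L_1$, nor in a CAT(0) space, such as a finite product of trees.
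\end{enumerate}
\end{Cor}

\begin{proof}
A finitely generated $C'(1/6)$ group has Assouad-Nagata dimension at most $2$ \cite{Sledd1}. Also $\asdim N\le\asdim G\le\asdim_{AN}G$, because the inclusion of $N$ is a coarse embedding. The other statements are Corollary \ref{Consequences}.
\end{proof}

\begin{Rem}
Finite generation cannot be strengthened to finite presentation for these ambient groups. By a theorem of Gersten \cite{Gersten}, finitely presented subgroups of hyperbolic groups of cohomological dimension two are hyperbolic. In higher dimensions there are finitely presented subgroups that are not hyperbolic \cite{Brady}, and our construction does not apply to them.
\end{Rem}

\begin{Problem}
Does every finitely presented subgroup of a hyperbolic group have finite Assouad-Nagata dimension?
\end{Problem}

\end{document}
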